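\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\GF{{\rm GF}}
\newcommand\PG{{\rm PG}}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\bc{\mathbf c}
\newcommand\be{\mathbf e}
\newcommand\bp{\mathbf p}
\newcommand\br{\mathbf r}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}

\title{Large pseudo-arcs of elliptic quadrics\\ are contained in pseudo-conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

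\begin{abstract}
A \emph{pseudo-arc} of the elliptic quadric $Q^-(5,q)$, $q$ odd, is a set of lines of the quadric any three of which span $\PG(5,q)$. It has at most $q^2+1$ lines. Bamberg, Monzillo and Siciliano conjectured that equality holds only for the \emph{pseudo-conics}, and this was recently proved by Bamberg and Kealley. We show that the conclusion survives the removal of almost $q$ lines, and we find the exact threshold when $q$ is large. For odd $q>10^{10}$, a pseudo-arc with more than $q^2-q+1$ lines lies in a unique pseudo-conic, and the pseudo-arcs with exactly $q^2-q+1$ lines that lie in no pseudo-conic are precisely those arising from Kestenband's planar arcs. For every odd $q\ge5$, we show that $q^2-q+\frac73q^{2/3}+5$ lines suffice, as do $q^2+1-q/5$ lines.
\end{abstract}

{\it Keywords: Elliptic quadric, Hermitian surface, Pseudo-arc, Special set}

{\it Math. Subj. Class.: 51E21, 51E20, 51A50}

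\section{Introduction}

A \emph{pseudo-arc} of $\PG(5,q)$ is a set of at least three lines, any three of which span the space. For $q$ odd it has at most $q^2+1$ elements, and it is a \emph{pseudo-oval} if it attains this bound. The \emph{classical example} is the \emph{pseudo-conic}, obtained by field reduction from a conic of $\PG(2,q^2)$. Its lines lie on an elliptic quadric $Q^-(5,q)$.

Shult and Thas \cite{st} asked whether this quadric carries any other pseudo-oval, since one would give a new generalised quadrangle. The Klein correspondence turns this into a question on the \emph{special sets} of the Hermitian surface $H(3,q^2)$ \cite{shult}. Thas \cite{thas} proved that a pseudo-oval is a pseudo-conic when all its triples are \emph{in perspective}. Bamberg, Monzillo and Siciliano \cite{bms} expressed this property through a function introduced by Shult, characterised pseudo-conics as Delsarte designs, and conjectured that $Q^-(5,q)$ has no other pseudo-ovals. After further characterisations by Bamberg and Van de Voorde \cite{bv}, the conjecture was proved by Bamberg and Kealley \cite{bk}.

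The theorem of \cite{bk} is an analogue of Segre's theorem on ovals, and it raises the same next question: how small can a pseudo-arc be while still being forced into the classical example? For arcs of $\PG(2,q^2)$, $q>3$ odd, it has long been conjectured that more than $q^2-q+1$ points force an arc into a conic. The arcs of Kestenband \cite{kest} show that this would be sharp, and Ball and Lavrauw \cite{bl} proved that $q^2-q+q/p+3$ points suffice, where $p$ is the characteristic. Penttila and Van de Voorde \cite{pv} transferred such bounds to pseudo-arcs, under the hypothesis that an induced partial spread extends to a Desarguesian spread.

Here we treat pseudo-arcs of $Q^-(5,q)$ with no such hypothesis. We prove (see Theorem \ref{sharp}) that, for odd $q>10^{10}$, \emph{a pseudo-arc of $Q^-(5,q)$ with at least $q^2-q+1$ lines either lies in a unique pseudo-conic, or has exactly $q^2-q+1$ lines and comes from a Kestenband arc}. Both alternatives occur. For every odd $q\ge 5$ we prove (see Theorem \ref{allq}) that a pseudo-arc with $q^2+1-\delta$ lines lies in a unique pseudo-conic whenever
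\[
\delta\le\max\{q/5,\ q-\tfrac73q^{2/3}-4\}.
\]
The case $\delta=0$ is the result of \cite{bk}.

Section \ref{background} fixes notation and describes the two extremal examples. In Section \ref{tangents} we extend the product argument of \cite{bk} to a lemma of tangents, which confines the triples not in perspective to few planes. Section \ref{special} deals with sets lying in a Baer subgeometry or in a plane of $\PG(3,q^2)$; in particular, it determines the largest arcs on a Hermitian curve for odd $q\ge17$. Section \ref{main} shows that a large set must be of one of these two kinds, and Section \ref{concl} records what remains open.

\section{Background theory}\label{background}

Throughout, $q$ is a power of an odd prime $p$. Fix $\theta\in\GF(q^2)^*$ with $\theta^q=-\theta$, and put $\xi=\theta^2$. Let $h$ be a non-degenerate Hermitian form on $V=V(4,q^2)$, linear in its first argument, and let $H(3,q^2)$ be its set of isotropic points. A bold letter denotes a vector representing the point with the corresponding capital letter. For points $P,R,X$ of $H(3,q^2)$, put
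\[
z(P,R,X)=h(\bp,\br)h(\br,\bx)h(\bx,\bp).
\]
Up to a factor in $\GF(q)^*$ this is independent of the representatives, and it is Shult's function. The Gram determinant of $\bp,\br,\bx$ is $z+z^q$.

A \emph{partial special set} is a set of at least three points of $H(3,q^2)$, any three of which span a non-degenerate plane. No two of its points are orthogonal and no three lie on a line. The Klein correspondence maps the points of $H(3,q^2)$ to the lines of $Q^-(5,q)$, and three lines span $\PG(5,q)$ exactly when $z+z^q\ne0$ for the corresponding points \cite[Section 5]{bms}. So pseudo-arcs of $Q^-(5,q)$ correspond to partial special sets, and we work with the latter.

A triple of points of a partial special set is called \emph{real} if $z\in\GF(q)$. This does not depend on the order, and a triple with a repeated point is real. For distinct points it means that the corresponding lines are in perspective \cite[Proposition 5.1]{bms}. Since $z/z^q$ is the product of the quotients $h(\bp,\br)/h(\br,\bp)$ around the triangle, we have:
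\begin{equation}\label{cocycle}
\text{if three of the four triples in a set of four points are real, so is the fourth.}
\end{equation}

A \emph{Baer subgeometry} is the set $\cB$ of points represented by vectors in the $\GF(q)$-span $V_0$ of a basis of $V$. It is the set of fixed points of a semilinear involution $\sigma$. A plane meets $\cB$ in a subplane if it is $\sigma$-invariant, and in a subline otherwise. An arc of $\PG(2,q)$ has at most $q+1$ points, so a plane contains at most $q+1$ points of $\cB$ belonging to a given partial special set.

\begin{lemma}\label{twobaer}
Two distinct Baer subgeometries $\cB,\cB'$ share at most $2q+2$ points of a partial special set.
\end{lemma}
\begin{proof}
The common points are fixed by the non-scalar linear map $\sigma\sigma'$. Its eigenspaces are independent proper subspaces, and so they are covered by two planes.
\end{proof}

The next observation is close to the four-point criterion of Bamberg and Van de Voorde \cite{bv}.

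\begin{lemma}\label{coords}
Let $P,R_1,\dots,R_j$ be independent points of a partial special set $\cS$, with $j\in\{2,3\}$, represented so that $h(\bp,\br_i)=1$. If $X\in\cS$ and every $(P,R_i,X)$ is real, then
\[
\big(h(\bx,\bp):h(\bx,\br_1):\dots:h(\bx,\br_j)\big)\in\PG(j,q).
\]
For $j=3$, all such points $X$, including $P$, therefore lie in one Baer subgeometry.
\end{lemma}
\begin{proof}
For $X=P$ we get $(0:1:\dots:1)$. Otherwise scale $\bx$ so that $h(\bx,\bp)=1$; then $z(P,R_i,X)=h(\bx,\br_i)^q$. For $j=3$ the four linear forms are a basis of $V^*$.
\end{proof}

We need two examples. Suppose that $h$ takes values in $\GF(q)$ on $V_0$ and is of elliptic type there. The resulting elliptic quadric of $\cB$ is a \emph{classical special set}. These sets have $q^2+1$ points and are the images of the Hermitian Veronesean $\{(1,x,x^q,x^{q+1})\}\cup\{(0,0,0,1)\}$ of \cite{bk}. They correspond to the pseudo-conics of $Q^-(5,q)$ (see \cite{bms,bk}).

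For the second example, let $\Pi$ be a non-degenerate plane. Take a $\GF(q)$-pencil of Hermitian forms on $\Pi$ that contains $h|_\Pi$ and has no degenerate member. We call its set of base points a \emph{Kestenband set}. The following is due to Kestenband \cite{kest}, and we include the short proof.

\begin{lemma}\label{kest}
Kestenband sets exist. Each is a partial special set of size $q^2-q+1$ which is not contained in a classical special set.
\end{lemma}
\begin{proof}
The forms ${\rm Tr}_{q^6/q^2}(\lambda xy^{q^3})$ on $\GF(q^6)$, with $\lambda\in\GF(q^3)^*$, are Hermitian and non-degenerate. Letting $\lambda$ range over a $2$-dimensional $\GF(q)$-subspace gives a suitable pencil.

If a pencil with no degenerate member has $N$ base points, then $(q+1)(q^3+1)=q^4+q^2+1+qN$, so $N=q^2-q+1$. The Hermitian forms on a line that vanish at three given points are all proportional. Hence three base points on a line would make a member of the pencil vanish on that line, which is impossible. So any three base points span $\Pi$. Finally, a plane contains at most $q+1<N$ points of a classical special set.
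\end{proof}

\section{A lemma of tangents for partial special sets}\label{tangents}

\emph{From now on $q\ge5$, and $\cS$ is a partial special set of size $m=q^2+1-\delta$ with $\delta\le q$.} Note that $m>2q+2$.

For $\delta=0$ the next result is the computation of Bamberg and Kealley \cite{bk}. Its general shape follows the scaled version of Segre's lemma of tangents in \cite{bl}.

\begin{proposition}\label{tang}
Fix representatives for the points of $\cS$. For each $P\in\cS$ there is a form $f_P$ of degree $\delta$ on the plane $P^\perp$ such that, for distinct $P,R\in\cS$,
\[
h(\bp,\br)f_P=h(\br,\bp)f_R
\]
on the line $P^\perp\cap R^\perp$. Neither side vanishes identically on this line.
\end{proposition}
\begin{proof}
Write $P^\perp=\langle\bp\rangle\oplus E$ and $\bx=T\bp+\be$, with $\be\in E$. The form
\[
F(T,\be)=\prod_{R\in\cS\setminus\{P\}}\frac{h(\bx,\br)}{h(\bp,\br)}
\]
has degree $q^2-\delta$ and is monic in $T$. Let $\be\neq0$ be isotropic, so that every $T\bp+\be$ is isotropic. An isotropic vector cannot be orthogonal to three points of $\cS$, because they span a non-degenerate plane. Hence the roots of $F(T,\be)$ are distinct elements of $\GF(q^2)$. In particular $\delta\ge0$, and $F(T,\be)$ divides $T^{q^2}-T$.

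Let $\tau$ be the quotient on dividing $T^{q^2}$ by $F$, as polynomials in $T$ whose coefficients are polynomials on $E$. It is a form of degree $\delta$ on $P^\perp$. Division by a monic polynomial commutes with specialisation, so
\[
\tau(T,\be)F(T,\be)=T^{q^2}-T
\]
for every isotropic $\be\ne0$. Put $f_P=-\tau/\prod_{R\in\cS\setminus\{P\}}h(\bp,\br)$.

Now let $\bx=T\bp+\be$ be a non-zero isotropic vector of $P^\perp\cap R^\perp$. Then $\be$ is non-zero and isotropic. Differentiating the last identity in $T$ and evaluating at $\bx$ gives
\[
h(\bp,\br)f_P(\bx)\prod_{R'\in\cS\setminus\{P,R\}}h(\bx,\br')=1.
\]
The product is symmetric in $P$ and $R$. So $h(\bp,\br)f_P$ and $h(\br,\bp)f_R$ agree, and are non-zero, at the $q+1$ isotropic points of $P^\perp\cap R^\perp$. As $\delta\le q$, they agree on the whole line.
\end{proof}

\begin{corollary}\label{few}
For distinct $P,R\in\cS$, the points $X\in\cS$ such that $(P,R,X)$ is not real lie in at most $\delta$ planes through the line $PR$.
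\end{corollary}
\begin{proof}
Let $\by$ represent the pole of the plane $\langle P,R,X\rangle$. Applying Proposition \ref{tang} to the three pairs in turn gives $zf_P(\by)=z^qf_P(\by)$, where $z=z(P,R,X)$. If the triple is not real, then $\by$ is a zero of $f_P$ on $P^\perp\cap R^\perp$. There are at most $\delta$ such points.
\end{proof}

\section{Partial special sets in Baer subgeometries and planes}\label{special}

\begin{proposition}\label{baer}
If $\cS$ lies in a Baer subgeometry, then it lies in a unique classical special set.
\end{proposition}
\begin{proof}
Let $\cB$ be the subgeometry. On $V_0$ write $h=b+\theta\omega$, where $b$ is symmetric and $\omega$ is alternating, both with values in $\GF(q)$. Then $\cS$ lies on the quadric $\cE$ of $\cB$ given by $b(\bx,\bx)=0$. We have $b\ne0$, since otherwise $z+z^q=0$ for all triples. A quadric of $\PG(3,q)$ that is not elliptic is covered by $q+1$ lines or by two planes, so it contains at most $2q+2$ points of $\cS$. Hence $\cE$ is elliptic, and at most $q$ of its points are outside $\cS$.

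We show that $\omega=0$. Write $\omega(\bx,\by)=b(J\bx,\by)$, where $J$ is skew-adjoint, and extend $b$ bilinearly to $V$. Then $h(\bx,\by)=b((1+\theta J)\bx,\by^\sigma)$, so both $1\pm\theta J$ are invertible. For non-zero $\bc\in V_0$, the plane $\Pi_\bc$ with equation $b(\bc,\by)=0$ has pole $\bx=(1+\theta J)^{-1}\bc$ with respect to $h$. As $J(1-\xi J^2)^{-1}$ is skew-adjoint,
\[
h(\bx,\bx)=b\big(\bc,(1-\theta J)^{-1}\bc\big)=b\big(\bc,(1-\xi J^2)^{-1}\bc\big)=:Q'(\bc).
\]
This is a non-degenerate quadratic form on $V_0$, so it has at least $q^2+1$ singular points.

If $Q'(\bc)=0$, then $\Pi_\bc$ is degenerate for $h$ and contains at most two points of $\cS$. If moreover $\langle\bc\rangle\notin\cE$, then $\Pi_\bc\cap\cE$ is a conic with at least $q-1$ points outside $\cS$. Two such conics would give at least $2q-4>q$ points of $\cE\setminus\cS$. So at most one singular point of $Q'$ is off $\cE$, and $Q'$ vanishes at $q^2$ or more points of $\cE$.

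Choose $C\in\cB\setminus\cE$ and $\lambda\in\GF(q)$ such that $Q'(\bx)-\lambda b(\bx,\bx)$ vanishes at $C$. On each plane of $\cB$ through $C$ that is not tangent to $\cE$, this form vanishes at $C$ and at five or more points of a conic missing $C$. It therefore vanishes on all these planes, and so it is zero. It follows that $J^2$ is a scalar.

For $X\in\cE$ we now have $b(\bx,J\bx)=0$ and $b(J\bx,J\bx)=-b(\bx,J^2\bx)=0$. As $\cE$ contains no line, $\bx$ is an eigenvector of $J$. Since $\cE$ is not covered by two planes, $J$ is a scalar, and being skew-adjoint it is zero. Thus $\cE$ is a classical special set. Uniqueness follows from Lemma \ref{twobaer}.
\end{proof}

\subsection{Arcs on a Hermitian curve}

Corollary \ref{few} gives no information when $\cS$ lies in a plane. In that case we use Segre's envelope, in the following dual form.

\begin{theorem}[Segre \cite{segre}; see also \cite{bl}]\label{envelope}
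Let $\mathcal L$ be a set of $q^2+2-t\ge2t+2$ lines of $\PG(2,q^2)$, $q$ odd, no three concurrent. There is a form $\Phi$ of degree $2t$ over $\GF(q^2)$ whose restriction to each $\ell\in\mathcal L$ is non-zero and has a double zero at each of the $t$ points of $\ell$ lying on no other line of $\mathcal L$.
\end{theorem}

The degree of a function on a curve is the degree of its pole divisor. Statements like the next one are classical (compare \cite{gr}); we give a proof that is valid in our setting.

\begin{lemma}\label{conics}
Let $\cH$ be a Hermitian curve of $\PG(2,q^2)$, with $q\ge17$. Every non-constant function $\phi$ in $\GF(q^2)(\cH)$ of degree $n\le2q+5$ is a quotient of two quadratic forms.
\end{lemma}
\begin{proof}
Put $d=q+1$ and $k=d/2$. Let $H$ be a line section and $Z$ the pole divisor of $\phi$. As $\cH$ is a smooth plane curve, it has genus $(d-1)(d-2)/2$, the divisor $(d-3)H$ is canonical, and the Riemann--Roch space $L(jH)$ is given by the forms of degree $j$.

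Suppose that $\phi$ is not a quotient of forms of degree at most $k$. Then $L((d-3-k)H-Z)=0$, so $\dim L(kH+Z)=n+3d/2$ by Riemann--Roch. Moreover, the map $(A,B)\mapsto A-\phi B$ from $L(kH)^2$ to $L(kH+Z)$ is injective. Hence $(k+1)(k+2)\le n+3d/2$, that is, $n\ge d^2/4+2$. This is false.

So $\phi=A/B$ with $A,B$ coprime forms of some degree $j\le d/2$. By B\'ezout's theorem, the common part of the divisors they cut on $\cH$ has degree at most $j^2$. Thus $j(d-j)\le n<3(d-3)$, and $j\le2$. If $j=1$, multiply $A$ and $B$ by a linear form.
\end{proof}

\begin{theorem}\label{planar}
Suppose that $\cS$ lies in a plane. Then $\delta\ge q-2$. If $q\ge17$, then $\cS$ is a Kestenband set.
\end{theorem}
\begin{proof}
Let $\Pi$ be the plane and $\cH$ its Hermitian curve. The tangent lines $P^\perp\cap\Pi$, for $P\in\cS$, satisfy the hypothesis of Theorem \ref{envelope} with $t=\delta+1$. The point $P$ lies only on its own tangent, which meets $\cH$ there with multiplicity $q+1$. So $\Phi$ cuts on $\cH$ a divisor $2\sum_{P\in\cS}P+D$, where $D$ is effective and disjoint from $\cS$. We have
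\begin{equation}\label{degD}
0\le\deg D=2t(q+1)-2m\le6q,\qquad m+\deg D\le q^2+5q+1.
\end{equation}
The first inequality reads $\delta(q+2)\ge q^2-q$, which gives $\delta\ge q-2$. Assume from now on that $q\ge17$.

\emph{Step 1: a differential equation.}
By \eqref{degD}, one of the $q^3+1$ rational points of $\cH$, say $P_\infty$, lies outside both $\cS$ and $D$. Choose coordinates with $P_\infty=(0:0:1)$ and $h|_\Pi=X_0Y_2^q-X_1Y_1^q+X_2Y_0^q$. With $x=X_1/X_0$ and $y=X_2/X_0$, the curve is $y^q+y=x^{q+1}$. We recall some standard facts \cite{stich}. The genus is $q(q-1)/2$. The functions $x$ and $y$ have poles only at $P_\infty$, of orders $q$ and $q+1$. A translate of $x$ is a local parameter at each affine point, and $dx$ has divisor $(q^2-q-2)P_\infty$.

The tangent at $P=(a,b)\in\cS$ is given by $\ell_P=y-a^qx+b^q$. Consider the function
\[
G=\Phi(1,x,y)\prod_{R\in\cS}\ell_R^2
\]
on $\cH$. Its zeros lie in $\cS$ and $D$, and it has a pole of order $(2q^2+4)(q+1)$ at $P_\infty$.

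Fix $P=(a,b)\in\cS$, put $s=x-a$, and write $O(s^n)$ for a function of order at least $n$ at $P$. On the tangent at $P$, the form $\Phi\prod_{R\ne P}\ell_R^2$ has degree $2(q^2+1)$ and a double zero at every rational point. So it is congruent to $c(s^{q^2}-s)^2$ modulo $\ell_P$, for some $c\ne0$. On $\cH$ we have $\ell_P^q+\ell_P=s^{q+1}$, whence $\ell_P=s^{q+1}(1+O(s^{q^2-1}))$. Therefore
\[
G=c\,s^{2q+4}\big(1+O(s^{q-1})\big).
\]
Let a prime denote $d/dx$, and put $w=G'/G$. Then
\begin{equation}\label{local}
w=\frac4s\big(1+O(s^{q-1})\big),\qquad 4w'+w^2=O(s^{q-3}).
\end{equation}
The affine poles of $w$ are simple and lie in $\cS$ or $D$. The differential $w\,dx$ has residue $-4\ne0$ at $P_\infty$, so $w$ has a pole of order exactly $q^2-q-1$ there. Hence $4w'+w^2$ has at most
\[
2\deg D+2(q^2-q-1)\le2q^2+10q-2
\]
poles, counted with multiplicity. By \eqref{local} it has at least $(q-3)(q^2-q+1)$ zeros, which is more. Thus $4w'+w^2=0$.

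\emph{Step 2: a function of small degree.}
Put $\gamma=x-4/w$. Then $\gamma'=0$, and $\gamma=a+O(s^q)$ at each point $(a,b)$ of $\cS$. In particular, $\gamma$ is not constant. By \eqref{degD},
\[
\deg\gamma\le q+(m+\deg D+q^2-q-1)\le2q^2+5q.
\]
Write $\gamma=\beta^r$, where $r$ is a power of $p$ and $\beta$ is separating. If $r<q$, then $\beta$ has ramification index at least $q/r$ at each point of $\cS$, and the Hurwitz formula gives
\[
m(q/r-1)\le q^2-q-2+2\deg\beta<m+(4q^2+10q)/r.
\]
Since $q-2r\ge q/3$, this yields $m<12q+30$, which is false for $q\ge17$.

So $\gamma=\phi^q$ with $\deg\phi\le2q+5$, and $\phi$ takes the value $a^q$ at each $(a,b)\in\cS$. By Lemma \ref{conics}, $\phi=A/B$ for quadratic forms $A,B$ over $\GF(q^2)$.

\emph{Step 3: a second Hermitian form.}
Both $x-\phi^q=4/w$ and $x-(y/x)^q=y/x^q$ have order $q^2-q-1$ at $P_\infty$. So $\phi-y/x$ has order at least $q-1$ there, and the cubic form $X_1A-X_2B$ has order at least $q$. At $P_\infty$ the form $X_0$ has order $q+1$, while a non-zero cubic form in $X_1,X_2$ has order at most $3$. Hence $X_1A-X_2B=X_0C$ for a quadratic form $C$.

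By the exactness of the Koszul complex, the relation $X_0C-X_1A+X_2B=0$ implies that
\[
(C,-A,B)=X\times L(X),\qquad X=(X_0,X_1,X_2),
\]
for a linear map $L$ over $\GF(q^2)$. This map is not a scalar, as $B\ne0$. For a point of $\cS$ with $\bp=(1,a,b)$, we have $A(\bp)=a^qB(\bp)$ and $C(\bp)=(a^{q+1}-b)B(\bp)=b^qB(\bp)$. Thus
\[
\bp\times L(\bp)=B(\bp)\,(b^q,-a^q,1).
\]
If $B(\bp)\ne0$, taking the dot product with $L(\bp)$ gives $h(L(\bp),\bp)=0$. If $B(\bp)=0$, then $L(\bp)$ is a multiple of $\bp$ and the same holds.

Write $h(L(\cdot),\cdot)=h_1+\theta h_2$ with $h_1,h_2$ Hermitian. The points of $\cS$ are isotropic for both forms, and at least one of them is not a multiple of $h|_\Pi$. So $\cS$ lies in the base locus of a pencil containing $h|_\Pi$. The zeros of a degenerate member would be covered by $q+1$ lines, giving $m\le2q+2$. Hence the base locus is a Kestenband set, and it equals $\cS$ because $m\ge q^2-q+1$.
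\end{proof}

\begin{remark}
The arcs on a Hermitian curve are exactly the planar partial special sets. So, for odd $q\ge17$, such an arc has at most $q^2-q+1$ points, with equality only for Kestenband's arcs. This is the bound conjectured for all arcs not contained in a conic \cite{bl}.
\end{remark}

\section{Large pseudo-arcs of $Q^-(5,q)$}\label{main}

Call $\cS$ \emph{exceptional} if it lies neither in a plane nor in a Baer subgeometry. In view of Section \ref{special}, it remains to exclude exceptional sets. We first show that they meet planes and Baer subgeometries in few points.

\begin{lemma}\label{planes}
If $\cS$ is exceptional, every plane contains at most $q+1+2\delta\le3q+1$ points of $\cS$.
\end{lemma}
\begin{proof}
Let $K=\cS\cap\Pi$ for a plane $\Pi$, with $|K|\ge3$, and take $P\in\cS\setminus\Pi$. The pole of $\Pi$ is not isotropic, so it differs from $P$. The planes joining $P$ to the sides of a triangle of $K$ meet only in $P$. Hence there are distinct $R_1,R_2\in K$ such that $\langle P,R_1,R_2\rangle$ does not contain the pole.

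The forms $h(\cdot,\bp)$, $h(\cdot,\br_1)$, $h(\cdot,\br_2)$ are then independent on $\Pi$. By Lemma \ref{coords}, the points $X\in K$ for which both triples $(P,R_i,X)$ are real lie in a Baer subplane of $\Pi$, so there are at most $q+1$ of them. A plane through $PR_i$ meets $\Pi$ in a line, and so contains at most one point of $K\setminus\{R_i\}$. By Corollary \ref{few}, at most $2\delta$ points of $K$ remain.
\end{proof}

\begin{lemma}\label{subgeoms}
If $\cS$ is exceptional, every Baer subgeometry contains at most $8q+2$ points of $\cS$.
\end{lemma}
\begin{proof}
Let $Z=\cS\cap\cB$, take $P\in\cS\setminus\cB$, and put $\ell=\langle P,P^\sigma\rangle$. The line $\ell$ contains at most one point of $Z$. We may assume that $|Z|>3q+2$. By Lemma \ref{planes}, there are $R_1,R_2,R_3\in Z\setminus\ell$ such that $P,R_1,R_2,R_3$ are independent.

The only $\sigma$-invariant plane through $PR_i$ is $\langle\ell,R_i\rangle$, and it contains at most $q$ points of $Z\setminus\{R_i\}$. Every other plane through $PR_i$ contains at most one. By Corollary \ref{few}, the triple $(P,R_i,X)$ is real for all but at most $2q$ points $X\in Z$. By Lemma \ref{coords}, all but at most $6q$ points of $Z$ lie in a Baer subgeometry $\cB'$ containing $P$. As $\cB'\ne\cB$, Lemma \ref{twobaer} completes the proof.
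\end{proof}

Fix $P\in\cS$, and put $Y=\cS\setminus\{P\}$ and $v=|Y|=q^2-\delta$. For $R\in Y$, let $\rho(R)$ be the number of $X\in Y$ such that $(P,R,X)$ is real. Let $\rho$ be the average of these numbers.

\begin{proposition}\label{density}
If $\cS$ is exceptional, then $q(q-\delta-4)\le\rho\le(12q^5)^{1/3}$.
\end{proposition}
\begin{proof}
Count the $(X,R_1,R_2,R_3)\in Y^4$ such that every $(P,R_i,X)$ is real. By convexity, there are at least $v\rho^3$. If $P,R_1,R_2,R_3$ are independent, Lemmas \ref{coords} and \ref{subgeoms} leave at most $8q+2$ choices for $X$. By Lemma \ref{planes}, these four points are dependent for at most $(3q+1)v^2$ choices of $(R_1,R_2,R_3)$. Hence $v\rho^3\le(11q+3)v^3$, and the upper bound follows.

Now put $\nu=v-\rho$, and count the $(R_1,X,R_2)\in Y^3$ such that neither $(P,R_i,X)$ is real. There are at least $v\nu^2$. If the two planes $\langle P,R_i,X\rangle$ are distinct, they meet in the line $PX$ and so determine $X$. By Corollary \ref{few}, this case gives at most $v^2\delta^2$ triples. If the planes coincide, Lemma \ref{planes} gives at most $3qv\nu$ triples. Thus $\nu^2\le v\delta^2+3q\nu$, so $\nu\le q\delta+3q$. Hence $\rho\ge q^2-\delta-q\delta-3q\ge q(q-\delta-4)$.
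\end{proof}

\begin{theorem}\label{allq}
Let $q\ge5$ be odd. A pseudo-arc of $Q^-(5,q)$ with $q^2+1-\delta$ lines is contained in a unique pseudo-conic of $Q^-(5,q)$ whenever
\[
\delta\le\max\{q/5,\ q-\tfrac73q^{2/3}-4\}.
\]
\end{theorem}
\begin{proof}
Let $\cS$ be the corresponding partial special set. As $\delta<q-2$, it does not lie in a plane, by Theorem \ref{planar}. By Proposition \ref{baer}, it suffices to show that $\cS$ is not exceptional. Suppose that it is. Proposition \ref{density} gives $q-\delta-4\le(12q^2)^{1/3}<\frac73q^{2/3}$, so we must have $\delta\le q/5$.

By Corollary \ref{few} and Lemma \ref{planes}, each pair of points of $\cS$ is in at most $\delta(q-1+2\delta)$ non-real triples. Moreover,
\[
3\delta(q-1+2\delta)+\delta+2\le\tfrac{21}{25}q^2+2<q^2,
\]
that is, $3\delta(q-1+2\delta)<m-3$. So, given three points of $\cS$, some fourth point forms a real triple with each two of them. By \eqref{cocycle}, all triples are real. Lemma \ref{coords} now puts $\cS$ in a Baer subgeometry, a contradiction.
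\end{proof}

To reach $\delta=q$, we show that the scarcity of real triples forces each projection of $\cS$ to lie mostly in a Baer subplane. The subgroup argument below is a standard one in additive combinatorics, going back to Freiman (see \cite{tv}).

\begin{lemma}\label{subfield}
Let $\Gamma\subseteq\GF(q^2)^*\times\GF(q^2)^*$ with $|\Gamma|\ge0.99q^2$. Suppose that each of $x$, $y$, $x-y$ and $x/y$ takes at most $q$ values as $(x,y)$ ranges over $\Gamma$. Then, for some non-zero $x_0,y_0$, at least $0.79q^2$ elements of $\Gamma$ lie in $x_0\GF(q)\times y_0\GF(q)$.
\end{lemma}
\begin{proof}
Let $A$ be the set of values of $x$, and let $B$ be the set of values of $y$ that occur in at least $0.9q$ pairs. From $|\Gamma|\le q|B|+0.9q(q-|B|)$ we get $|B|\ge0.9q$.

For $y\in B$, the set $A-y$ contains at least $0.9q$ of the values of $x-y$. So $|(A-y)\cap(A-y')|\ge0.8q$ for $y,y'\in B$. Each element of $H=B-B$ is therefore a difference of two elements of $A$ in at least $0.8q$ ways, whence $|H|\le1.25q$. As $B-y$ and $B-y'$ both lie in $H$, we obtain
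\[
|B\cap(B+e)|\ge2|B|-1.25q\ge0.55q\qquad\text{for all } e\in H.
\]
Since $|B|\le q$, the sets $B+e$ and $B+e'$ meet for any $e,e'\in H$. So $e-e'\in H$, and $H$ is an additive subgroup. The same argument, applied to $x/y$ in the multiplicative group, shows that $|B\cap\mu B|\ge0.55q$ for every $\mu$ in $M=B/B$.

Fix $y_0\in B$, so that $B\subseteq y_0+H$. For $\mu\in M$, the cosets $y_0+H$ and $\mu(y_0+H)$ share at least $0.55q$ elements. Hence $H\cap\mu H$ has index less than $3$ in the $p$-group $H$, and $\mu H=H$. So $M$ lies in the subfield $K=\{\mu:\mu H\subseteq H\}$. As $H$ is a non-zero vector space over $K$, we have $0.9q\le|K|\le|H|\le1.25q$. Thus $K=\GF(q)$ and $B\subseteq y_0\GF(q)$.

At most $0.1q$ values of $y$ are outside $B$, and they account for at most $0.1q^2$ pairs. The hypotheses are symmetric in $x$ and $y$, and the result follows.
\end{proof}

\begin{proposition}\label{noexc}
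If $q>10^{10}$, then $\cS$ is not exceptional.
\end{proposition}
\begin{proof}
Suppose that it is. Fix $P\in\cS$, and identify $Y=\cS\setminus\{P\}$ with its image in the quotient plane at $P$. By Lemma \ref{planes}, a line of this plane contains at most $3q$ points of $Y$. Say that $R,X\in Y$ are \emph{linked} if $(P,R,X)$ is not real. By Corollary \ref{few}, the points linked to $R$ lie on at most $q$ lines through $R$.

Since $12\cdot900^3<10^{10}$, Proposition \ref{density} gives $\rho<q^2/900$. Call $R$ \emph{good} if $\rho(R)\le q^2/450$; at least half of the points of $Y$ are good. A good point $U_1$ is linked to more than $q$ good points. So two of these, $U_2$ and $U_3$, are on one line with $U_1$. Take a good point $O$ off this line.

Choose affine coordinates in which $O$ is the origin and the line $U_1U_2$ is at infinity. We may arrange that $x$, $y$ and $x-y$ are constant on the affine lines through $U_1$, $U_2$ and $U_3$, respectively. Let $\Gamma$ be the set of affine points of $Y$ with $xy\ne0$ that are linked to all of $O,U_1,U_2,U_3$. Then
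\[
|\Gamma|\ge v-4q^2/450-9q\ge0.99q^2,
\]
and Lemma \ref{subfield} applies. Hence, for every $P\in\cS$, some Baer subplane $\pi_P$ of the quotient plane at $P$ contains the images of a set $N_P\subseteq\cS\setminus\{P\}$ of at least $0.79q^2$ points.

As $|N_P|>(m-1)/2$ for all $P$, there are $P,P'$ with $P'\in N_P$ and $P\in N_{P'}$. The set $N=N_P\cap N_{P'}$ has more than $q^2/2$ points, none of them on the line $PP'$. By Lemma \ref{planes}, it meets at least three planes through $PP'$. Choose linear forms $x_1,x_2$ on $V$ so that three such planes are $x_1=0$, $x_2=0$ and $x_1=x_2$.

These planes give three concurrent lines of $\pi_P$. So there is a linear form $x_3$, vanishing at $P$ but not at $P'$, such that $\pi_P$ is given by $(x_1:x_2:x_3)\in\PG(2,q)$. Likewise, $\pi_{P'}$ is given by $(x_0:x_1:x_2)\in\PG(2,q)$ for a linear form $x_0$ vanishing at $P'$ but not at $P$. The four forms are independent, and $(x_1,x_2)\ne(0,0)$ on $N$. Thus $N$ lies in the Baer subgeometry $(x_0:x_1:x_2:x_3)\in\PG(3,q)$, contradicting Lemma \ref{subgeoms}.
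\end{proof}

\begin{theorem}\label{sharp}
Let $q>10^{10}$ be odd, and let $\mathcal A$ be a pseudo-arc of $Q^-(5,q)$ with at least $q^2-q+1$ lines. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\mathcal A$ is contained in a unique pseudo-conic of $Q^-(5,q)$;
\item[(b)] $|\mathcal A|=q^2-q+1$ and $\mathcal A$ corresponds to a Kestenband set.
\end{itemize}
In particular, the second largest size of a maximal pseudo-arc of $Q^-(5,q)$ is $q^2-q+1$.
\end{theorem}
\begin{proof}
By Proposition \ref{noexc}, the corresponding partial special set lies in a Baer subgeometry or in a plane. Proposition \ref{baer} gives (a) in the first case, and Theorem \ref{planar} gives (b) in the second. By Lemma \ref{kest}, case (b) occurs and excludes (a). A pseudo-arc as in (b) is maximal, because any larger one satisfies (a).
\end{proof}

\section{Concluding remarks}\label{concl}

We have not determined the exact threshold for $q\le10^{10}$. In that range, for $q\ge5$, Theorem \ref{allq} and Lemma \ref{kest} place the size of the largest pseudo-arc of $Q^-(5,q)$ not contained in a pseudo-conic between $q^2-q+1$ and $q^2-q+\frac73q^{2/3}+5$. The constant $10^{10}$ has not been optimised. It enters only through Proposition \ref{noexc}, while the rest of the proof of Theorem \ref{sharp} needs only $q\ge17$. This suggests the following.

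\begin{conjecture}
Theorem \ref{sharp} holds for every odd $q\ge17$.
\end{conjecture}

Our arguments rely on the Hermitian form throughout. They do not decide whether a pseudo-oval of $\PG(5,q)$, $q$ odd, must be a pseudo-conic when it is not assumed to lie on a quadric.

\begin{thebibliography}{99}
\bibitem{bl} S. Ball, M. Lavrauw, Planar arcs, \emph{J. Combin. Theory Ser. A} 160 (2018), 261--287.
\bibitem{bk} J. Bamberg, E. Kealley, Every special set of the Hermitian surface $H(3,q^2)$ is classical, arXiv:2607.08135 (2026).
\bibitem{bms} J. Bamberg, G. Monzillo, A. Siciliano, Pseudo-ovals of elliptic quadrics as Delsarte designs of association schemes, arXiv:2104.07999 (2021).
\bibitem{bv} J. Bamberg, G. Van de Voorde, On the Hermitian Veronesean; the results are summarised in \cite[Section 1]{bk}.
\bibitem{gr} S. Greco, G. Raciti, The L\"uroth semigroup of plane algebraic curves, \emph{Pacific J. Math.} 151 (1991), 43--56.
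\bibitem{kest} B. C. Kestenband, Unital intersections in finite projective planes, \emph{Geom. Dedicata} 11 (1981), 107--117.
\bibitem{pv} T. Penttila, G. Van de Voorde, Extending pseudo-arcs in odd characteristic, \emph{Finite Fields Appl.} 22 (2013), 101--113.
\bibitem{segre} B. Segre, Introduction to Galois geometries, \emph{Atti Accad. Naz. Lincei Mem.} 8 (1967), 133--236.
\bibitem{shult} E. E. Shult, Problems by the wayside, \emph{Discrete Math.} 294 (2005), 175--201.
\bibitem{st} E. E. Shult, J. A. Thas, Constructions of polygons from buildings, \emph{Proc. London Math. Soc.} 71 (1995), 397--440.
\bibitem{stich} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.
\bibitem{tv} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{thas} J. A. Thas, Generalized ovals in $\PG(3n-1,q)$, with $q$ odd, \emph{Pure Appl. Math. Q.} 7 (2011), 1007--1035.
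\end{thebibliography}

\end{document}
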